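\documentclass[aps,onecolumn]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newcommand{\PG}{Painlev\'e--Gullstrand}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\title{Arbitrary space-time curvature from continuous flows
in the \PG\ effective geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \PG\ metric that guides sound rays in a moving fluid has flat spatial
slices, and for smooth flows this restricts its curvature. We show that the
restriction disappears for continuous flows. Every smooth (3+1)-dimensional
space-time is locally isometric, by a $C^1$ change of coordinates, to the \PG\
metric of a continuous, irrotational, mass-conserving flow. The same holds on
every compact region of a globally hyperbolic space-time whose Cauchy surface
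embeds in $\R^3$. The Kerr geometry of any subextremal spin, with its
ergoregion and event horizon, is obtained from a steady mass-conserving inflow.
We also show that the construction needs independent control of density and
sound speed: a steady flow that reproduces a smooth geometry is itself smooth
if its sound speed is a fixed increasing function of the density, or if it
reproduces the acoustic conformal factor as well.
\end{abstract}
\maketitle

\section{Introduction}

A moving fluid is the simplest system in which excitations propagate in a
curved space-time \cite{unruh,visser}. If the fluid has density $\rho$, sound
speed $c$ and velocity $\bm v$, its acoustic metric is $\rho/c$ times the \PG\
metric
\be
g_{\rm PG}=-c^2\dd t^2+|\dd\bm x-\bm v\,\dd t|^2 . \label{PG}
\ee
Sound rays depend on (\ref{PG}) alone. The flow is subject to the continuity
equation
\be
\partial_t\rho+\nabla\cdot(\rho\bm v)=0 . \label{cont}
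\ee
For constant $c$, Fischer and Visser \cite{FV} expressed the Riemann tensor of
(\ref{PG}) through the deformation rate and vorticity of the flow. They also
raised the converse problem of finding a flow for a given geometry, and noted
that the flat slices keep (\ref{PG}) from being generic. Indeed it contains
four free functions, while a general metric contains six. Padmanabhan later
asked for the conditions under which a space-time has a flat foliation; the
question is recorded and discussed in \cite{VL}.

The main test case has been the rotating black hole. Smooth conformally flat
slices of the Kerr geometry have been excluded under symmetry, asymptotic or
perturbative assumptions \cite{GP,VK,DLMO}. Fluid models have accordingly been
limited to the equatorial plane \cite{VW} or to approximations such as slow
rotation \cite{LTV}. More general metrics can be reached in anisotropic media
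\cite{BLV}, and Visser and Liberati \cite{VL} concluded that a fluid model of
Kerr must be anisotropic.

Our purpose is to solve the converse problem for an isotropic fluid whose
fields $\rho,c,\bm v$ are continuous but need not be differentiable. In this
class there is no local condition on the geometry at all. We use the
corrugation method of Nash and Kuiper \cite{nash,kuiper}. The closest earlier
result is that of Boukholkhal \cite{bouk}, who showed that a single compact
spacelike submanifold can be corrugated into a $C^1$ one with any prescribed
smaller metric. We borrow the hyperbolic profile used there, and the
corrugation formula of Theilli\`ere \cite{theil}. Cancelling an error in the
mass flux by correlated oscillations of density and velocity is an idea known
from the transport equation \cite{MS}. What has to be added here is the
control of an entire foliation, together with its lapse and shift, so that the
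shift becomes a potential flow obeying (\ref{cont}). For a steady black hole
the slices must also stay transverse to a Killing field that turns spacelike.

We first develop a general procedure which turns an approximate flow into an
exact one. As examples we then treat general time-dependent space-times,
anti-de~Sitter space, stationary space-times, and the Kerr black hole. Finally
we show how an equation of state restores the restrictions of the smooth
theory.

\section{\PG\ form in 3+1 dimensions}

\subsection{Flows and trial states}

A \emph{continuous flow} consists of continuous fields $\rho>0$, $c>0$, $\bm v$
that satisfy (\ref{cont}) in the sense of distributions. It \emph{realizes} a
region of a smooth space-time with metric $g$ if there is a $C^1$
diffeomorphism $F$ onto that region such that
\be
F^*g=g_{\rm PG} \label{real}
\ee
at every point. The realization is \emph{steady} if $g$ and the flow are
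independent of $t$ and $F$ commutes with time translations. By (\ref{real}),
$F$ identifies the curves with $|\dot{\bm x}-\bm v|\le c$ with the causal
curves of $g$. Sound rays, defined as the curves of locally earliest arrival,
are therefore exactly the preimages of the null geodesics of $g$.

We approach (\ref{real}) through smooth \emph{trial states} on an open set
$\Omega\subset\R^4$. A trial state consists of a Lorentzian metric with
spacelike slices,
\be
G=-N^2\dd t^2+h_{ij}(\dd x^i-u^i\dd t)(\dd x^j-u^j\dd t),\qquad N>0,
\ee
a potential $\theta$, and a current $J=(\rho,\bm j)$ with $\rho>0$ and
$\partial_\mu J^\mu=0$. Its \emph{defect} is
\be
Z=(h-\delta,\ \bm b,\ \bm q),\qquad
\bm b=\bm u-\nabla\theta,\qquad \bm q=\bm j/\rho-\bm u ,
\ee
where $\delta$ is the Euclidean metric. Where $Z=0$, the state is an
irrotational flow with $c=N$ and $\bm v=\bm u$.

We treat the steady problem in parallel. There we omit $\theta$ and $\bm b$,
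take all fields independent of $t$, and read ``compact'' as the product of the
time axis with a compact set in space.

\subsection{Corrugations}

Let $\varphi=\bm k\cdot\bm x-\omega t$ with constant $\omega$ and constant unit
vector $\bm k$; in the steady problem $\omega=0$. Let $Y(p,s)$ be smooth,
compactly supported in $p\in\Omega$, and $2\pi$-periodic in $s$ with mean
$\av Y=0$. Then
\be
\widehat Y(p)=\frac1\lambda\int_0^{\lambda\varphi(p)}Y(p,s)\,\dd s
\qquad\hbox{obeys}\qquad
\widehat Y\simeq0,\quad \dd\widehat Y\simeq Y\,\dd\varphi . \label{hat}
\ee
Here $Y$ is evaluated at $s=\lambda\varphi$, and $\simeq$ means equality up to
a uniform error $O(1/\lambda)$. Each frequency $\lambda$ will be chosen after
everything preceding it has been fixed. These errors can thus be made as small
as we wish, however large the derivatives of the current state are.

Formula (\ref{hat}) can be added directly to the potential. For the current,
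take a four-vector $Y$ with $\dd\varphi(Y)=0$ and put $z=(0,\bm k)$. Then
\be
J'^\mu=J^\mu+\partial_\nu\bigl(\widehat Y^\mu z^\nu-\widehat Y^\nu z^\mu\bigr)
\simeq J^\mu+Y^\mu \label{J}
\ee
is exactly conserved. For the metric, take a four-vector $W$ of zero mean and
put
\be
\Phi={\rm id}+\widehat W,\qquad \dd\Phi\simeq L=1+W\otimes\dd\varphi,\qquad
G'=\Phi^*G\simeq G(L\,\cdot\,,L\,\cdot\,). \label{Phi}
\ee
If $\det L>0$ and $\lambda$ is large, $\Phi$ is a local diffeomorphism of
$\R^4$ at bounded distance from the identity. It is therefore proper, and so a
diffeomorphism. Being the identity outside $\Omega$, it maps $\Omega$ onto
itself.

Our basic choice of $W$ boosts the slices back and forth. Define
\be
\nu^2=h^{ij}k_ik_j,\qquad e^i=\frac{h^{ij}k_j}{\nu},\qquad
n=\frac{\partial_t+\bm u}{N},\qquad w=\frac{\omega-\bm k\cdot\bm u}{\nu},
\ee
so that $w$ is the speed of the phase fronts relative to the fluid. For a smooth
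amplitude $A(p)$ of compact support let
\begin{gather}
\alpha=\sqrt2A\cos s,\qquad \gamma=\av{\cosh\alpha}=1+\tfrac12A^2+O(A^4),\\
e_\alpha=e\cosh\alpha+n\sinh\alpha,\qquad
n_\alpha=n\cosh\alpha+e\sinh\alpha,\qquad
W=(e_\alpha/\gamma-e)/\nu . \label{W}
\end{gather}
Then $\av W=0$ and $Le=e_\alpha/\gamma$. The map $L$ fixes the spatial vectors
orthogonal to $e$, and it fixes
\[
Nn+we=(N\cosh\alpha-w\sinh\alpha)\,n_\alpha
+(w\cosh\alpha-N\sinh\alpha)\,e_\alpha .
\]
The new unit normal is $L^{-1}n_\alpha$. Applying $L^{-1}$ to the last equation
we obtain the new lapse and shift, and altogether
\begin{align}
h'&\simeq h-(1-\gamma^{-2})\,\bm k\otimes\bm k/\nu^2, \label{h}\\
N'&\simeq N\cosh\alpha-w\sinh\alpha=\gamma N\det L, \label{N}\\
\bm u'&\simeq\bm u+\bigl[w-\gamma(w\cosh\alpha-N\sinh\alpha)\bigr]\,e .
\label{u}
\end{align}

\subsection{Small amplitudes}

Suppose now that $Z=O(\eps)$ and $A=O(\eps^{1/2})$, that $(N,\bm u)$ lies in a
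fixed compact set with $N>0$, and that $|w|$ is bounded away from zero on the
support of $A$. The constants in the following estimates depend only on these
bounds and on $\omega$. They do not depend on $\rho$ or on any derivatives. We
absorb the $O(1/\lambda)$ errors in them.

To the accuracy needed we may put $\nu=1$, $e=\bm k$ and
$w=\omega-\bm k\cdot\bm u$. Equations (\ref{h}) and (\ref{u}) become
\be
h'=h-A^2\,\bm k\otimes\bm k+O(\eps^{3/2}),\qquad
\bm u'=\bm u+\Delta\,\bm k+O(\eps^{3/2}),\qquad
\Delta=N\alpha-\tfrac12w(\alpha^2+A^2).
\ee
Since $\av{\alpha^2}=A^2$, we have $\av\Delta=-wA^2$. We add to $\theta$ the
function (\ref{hat}) formed from $\Delta-\av\Delta$. This leaves
$\bm b'=\bm b-wA^2\bm k+O(\eps^{3/2})$.

In (\ref{J}) we take
\be
Y=\rho\,\sigma\,(1,\bm u+w\bm k),\qquad
\sigma=\frac{N\alpha}{w}+\Bigl(\frac{N^2}{w^2}-\frac12\Bigr)(\alpha^2-A^2),
\ee
which has $\av Y=0$ and $\dd\varphi(Y)=0$. Then $\rho'\simeq\rho(1+\sigma)$ and
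\[
\frac{\bm j'}{\rho'}\simeq\bm u+\frac{\bm q+\sigma w\bm k}{1+\sigma}
=\bm u+\bm q+w(\sigma-\sigma^2)\bm k+O(\eps^{3/2}).
\]
The function $\sigma$ has been chosen so that
$w(\sigma-\sigma^2)=\Delta-(N^2/w-w)A^2+O(\eps^{3/2})$. All oscillating terms
thus cancel from the defect, and
\be
Z'=Z-A^2E+O(\eps^{3/2}),\qquad
E=\Bigl(\bm k\otimes\bm k,\ w\bm k,\ \bigl(N^2/w-w\bigr)\bm k\Bigr).
\label{move}
\ee
We call this operation a \emph{move}. It changes $N$, $\bm u$, $\log\rho$ and
$\dd\theta$ by $O(\eps^{1/2})$, and has $\dd\Phi=1+O(\eps^{1/2})$.

In the steady problem the middle entry of $E$ is absent, and there are two
further moves. We may multiply $\rho$ by $1\pm A^2$ and leave $G$ and $\bm j$
alone. The current remains conserved, and (\ref{move}) holds with
$E=(0,\pm\bm u)$.

\subsection{Removal of the defect}\label{removal}

Let $Z_0$ be the defect whose first entry is $\delta$ and whose other entries
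vanish. At each value of $(N,\bm u)$ we need finitely many moves whose vectors
$E$ span the space of defects, and of which $Z_0$ is a combination with strictly
positive coefficients.

In the time-dependent problem $w$ can be chosen freely through $\omega$. Take
$w=\pm N,\pm2N$ and the six directions $(\bm e_i\pm\bm e_j)/\sqrt2$, $i<j$,
formed from the Cartesian basis. The six tensors $\bm k\otimes\bm k$ are a basis
of the symmetric tensors, and the four triples $(1,w,N^2/w-w)$ span $\R^3$. So
the 24 vectors $E$ span, and their sum is $8Z_0$.

In the steady problem $w=-\bm k\cdot\bm u$, and we assume $\bm u\ne0$. Consider
all directions $\bm k$ that are neither parallel nor perpendicular to $\bm u$. A
pair $(T,\bm y)$ orthogonal to all the resulting $E$ and to $(0,\bm u)$ obeys
\[
\bm y\cdot\bm u=0,\qquad
T(\bm k,\bm k)+\Bigl(\bm k\cdot\bm u-\frac{N^2}{\bm k\cdot\bm u}\Bigr)
\,\bm y\cdot\bm k=0 .
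\]
If $\bm y\ne0$, the last term diverges as $\bm k\to\bm y/|\bm y|$. Hence
$\bm y=0$ and then $T=0$, so finitely many of these moves span. Complete each of
their directions to an orthonormal triple with no member perpendicular to
$\bm u$, and include the images of all triples under a half-turn about $\bm u$.
The sum of the vectors $E$ then has a positive multiple of $\delta$ as its first
entry and a multiple of $\bm u$ as its second. The latter is cancelled by a
positive combination of $(0,\bm u)$ and $(0,-\bm u)$.

Now keep the pairs $(\bm k,\omega)$ fixed and vary $(N,\bm u)$ slightly. The
speeds $w$ stay nonzero, and every $X$ near $Z_0$ is still a combination of the
$E$, with positive coefficients that are smooth in $(N,\bm u,X)$. Let
$\mathcal C$ be a compact set of values with $N>0$, and with $\bm u\neq0$ in the
steady problem. Let $\mathcal C'$ be a compact neighbourhood of it of the same
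kind. A finite partition of unity on $\mathcal C'$, by squares of smooth
functions, gives a number $\kappa>0$ and one finite list of moves with
\be
X=\sum_i A_i(N,\bm u,X)^2\,E_i(N,\bm u)\qquad
\hbox{for }(N,\bm u)\in\mathcal C',\ |X-Z_0|\le2\kappa . \label{decomp}
\ee
The $A_i$ are smooth and bounded, and $|w_i|$ has a positive lower bound on the
support of $A_i$.

Suppose that on a compact set $K\subset\Omega$ a trial state has $(N,\bm u)$ in
the interior of $\mathcal C'$ and
\be
|Z-\eps Z_0|<\kappa\eps . \label{hyp}
\ee
The same is then true on a neighbourhood of $K$. Let $\chi$ be a cutoff
supported there and equal to one on $K$. Define $X$ by
$Z=\frac14\eps Z_0+\frac34\eps X$, so that $|X-Z_0|<2\kappa$. Fix the amplitudes
$\chi\,(3\eps/4)^{1/2}A_i(N,\bm u,X)$ from the present state, and perform the
moves one after another. Throughout this stage $Z$ remains $O(\eps)$ on the
support of $\chi$, while $w_i$ and $E_i$ drift by $O(\eps^{1/2})$. By
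(\ref{move}) and (\ref{decomp}) the final defect on $K$ is
\[
\tfrac14\eps Z_0+O(\eps^{3/2}).
\]
For $\eps\le\eps_0(\mathcal C)$ this is (\ref{hyp}) with $\eps/4$ in place of
$\eps$.

We repeat the stage with $\eps_n=4^{-n}\eps$, keeping all supports in one compact
subset of $\Omega$. The changes of $N$, $\bm u$, $\log\rho$ and $\dd\theta$ are
$O(2^{-n}\eps^{1/2})$ and so are summable. If $(N,\bm u)$ starts in $\mathcal C$
and $\eps_0$ is small, it stays in the interior of $\mathcal C'$, and the
iteration never stops.

Let $F_n$ be the composition of all maps $\Phi$ used before stage $n$, so that
the current metric is $F_n^*G$. Since $\dd F_n$ is uniformly continuous and has
bounded inverse, large frequencies in stage $n$ give
\[
\dd F_{n+1}=\dd F_n\,\bigl[1+O(2^{-n}\eps^{1/2})\bigr].
\]
They also make the changes of $F_n$ and $\theta$ summable, with sums as small as
we wish. Hence $F_n$, $\dd F_n$ and $(\dd F_n)^{-1}$ converge uniformly. The
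limit $F$ is a $C^1$ local diffeomorphism at bounded distance from the identity,
and so a diffeomorphism. On $K$ the defect tends to zero. The metrics therefore
converge to one of the form (\ref{PG}), and the conserved currents converge
uniformly to $(\rho,\rho\bm v)$ with $\rho>0$. We have proved the following.

\medskip\noindent\textbf{Correction principle.}
\emph{For each $\mathcal C$ there are $\kappa,\eps_0>0$ with this property. If a
trial state has $(N,\bm u)\in\mathcal C$ and obeys (\ref{hyp}) on $K$ for some
$\eps\le\eps_0$, then $F^*G=g_{\rm PG}$ on the interior of $K$ for a continuous
flow and a $C^1$ diffeomorphism $F$, which can be taken uniformly close to the
identity. In the time-dependent problem $\bm v=\nabla\theta$ with
$\theta\in C^1$. In the steady problem the realization is steady.}
\medskip

It suffices to find trial states with $(N,\bm u)$ in a fixed set $\mathcal C$ and
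with arbitrarily small $|Z|$, on a fixed neighbourhood of $K$. Indeed, pull such
a state back by the dilation $\bm x\to\sqrt{1+\eps}\,\bm x$, dividing $\theta$ by
$1+\eps$ and $\bm j$ by $\sqrt{1+\eps}$. This multiplies $h$ by $1+\eps$ and
divides $\bm u,\bm b,\bm q$ by $\sqrt{1+\eps}$. If we enlarge $\mathcal C$
slightly, fix a small $\eps$, and then take $|Z|$ small enough, we obtain
(\ref{hyp}).

\section{Examples}

\subsection{General time-dependent space-times}

By the theorem of Bernal and S\'anchez \cite{BS}, a smooth globally hyperbolic
space-time is isometric to $\R\times\Sigma$ with a smooth metric
$-N^2\dd t^2+h(t)$, where $\Sigma$ is a Cauchy surface. We assume that $\Sigma$
is diffeomorphic to an open subset of $\R^3$. Gaussian coordinates give the same
form near any point of any space-time.

Let $K$ be compact and rescale $\bm x$ so that $h>\delta$ near $K$. The
partition-of-unity argument used for (\ref{decomp}) gives Nash's decomposition
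\cite{nash}
\be
\chi^2(h-\delta)=\sum_i f_i^2\,\bm k_i\otimes\bm k_i .
\ee
Here $0\le\chi\le1$ is a cutoff equal to one near $K$, the sum is finite, the
$\bm k_i$ are constant unit vectors, and the $f_i$ are smooth with compact
support. We apply (\ref{W}) once for each $i$, with $\omega=0$ and with the
amplitude determined by
\be
{\rm sgn}(A)\sqrt{1-\gamma^{-2}}=f_i\nu . \label{amp}
\ee
By (\ref{h}) this subtracts $f_i^2\bm k_i\otimes\bm k_i$ from $h$.

The left side of (\ref{amp}) is a smooth diffeomorphism from $\R$ onto $(-1,1)$.
On the support of $f_i$ the current metric satisfies $h\le C\delta$ and
$h-f_i^2\bm k_i\otimes\bm k_i\ge\delta/2$. Evaluating these on $e$ gives
$1-f_i^2\nu^2\ge1/(2C)$. The amplitude is therefore smooth, and bounded
independently of the frequencies.

Because $\omega=0$, the map $L$ fixes $\partial_t$. Hence
\be
G'_{tt}\simeq G_{tt},\qquad G'_{tj}\simeq G_{tj}+G(\partial_t,W)\,k_j .
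\label{static}
\ee
The first relation keeps $\partial_t$ timelike, so $|w|\le|\bm u|_h<N$. Then
(\ref{N}) shows that $\det L>0$, and that $N$ changes by a factor between
$e^{-|\alpha|}$ and $e^{|\alpha|}$. Thus $(N,\bm u)$ stays in a compact set that
does not depend on the frequencies.

In the second relation $G(\partial_t,W)$ has zero mean. We start from $\theta=0$
and subtract the corresponding function (\ref{hat}) at each step. This maintains
$\partial_j\theta\simeq-G_{tj}=h_{jl}u^l$. At the end, $h-\delta$ and $\bm b$ are
arbitrarily small near $K$. The final $\bm u$ is smooth and compactly supported,
so integration along its trajectories gives a smooth positive solution of
$\partial_t\rho+\nabla\cdot(\rho\bm u)=0$. With $\bm j=\rho\bm u$ we have
$\bm q=0$.

The correction principle now applies. All maps used after the initial rescaling
are close to the identity, so the image of the interior of $K$ covers any compact
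subset of that interior chosen in advance. This proves our main result.

\medskip\noindent\textbf{Result 1.}
\emph{Let a smooth (3+1)-dimensional space-time be globally hyperbolic, with a
Cauchy surface diffeomorphic to an open subset of $\R^3$. Then every compact set
in it has a neighbourhood that is realized by a continuous flow with
$\bm v=\nabla\theta$, $\theta\in C^1$. In an arbitrary smooth space-time every
point has such a neighbourhood.}
\medskip

No symmetry or field equation is assumed. The result covers, for instance, the
development of initial data for several black holes on $\R^3$ with points
removed.

The flow also solves the remaining equation of condensate hydrodynamics,
\be
\partial_t\theta+\tfrac12|\nabla\theta|^2+\beta\rho+V=0,\qquad c^2=\beta\rho,
\ee
since these two relations simply define a continuous coupling $\beta>0$ and a
continuous external potential $V$. Furthermore, we may mollify $\theta$ and $c$
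and solve (\ref{cont}) afresh. On compact subsets, $F^*g$ is thus a uniform limit
of \PG\ metrics of smooth, irrotational, mass-conserving flows.

\subsection{Anti-de Sitter space}

A simple example shows that Result 1 is false for smooth flows. The Gauss
equation for (\ref{PG}), given in \cite{FV} for $c=1$, reads
\be
R_{ijkl}=c^{-2}(D_{ik}D_{jl}-D_{il}D_{jk}),\qquad D_{ij}=\partial_{(i}v_{j)} .
\label{gauss}
\ee
In an eigenframe of $D$ it implies
$R_{1212}R_{2323}R_{3131}=(\det D)^2/c^6\ge0$. In anti-de~Sitter space all three
factors are negative.

Allowing $F$ to be only $C^1$ does not help if the flow is smooth. A $C^1$
isometry between smooth metrics preserves locally maximizing timelike curves and
their proper time. It therefore commutes with the exponential maps on timelike
vectors, and is smooth. So no open part of anti-de~Sitter space is realized by a
smooth flow, while every small part is realized by a continuous one.

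\subsection{Stationary space-times}\label{stationary}

Let $p$ be a point at which a Killing field does not vanish. Choose a spacelike
hypersurface through $p$ that is transverse to the field and not orthogonal to
it. Transporting it along the field gives coordinates in which the metric is
independent of $t$ and $\bm u(p)\neq0$. A linear change of $\bm x$ makes
$h(p)=(1+\eps)\delta$. Since $\bm u\ne0$, the equation
$\nabla\cdot(\rho\bm u)=0$ has a positive solution near $p$. With
$\bm j=\rho\bm u$ we have $Z(p)=\eps Z_0$, and (\ref{hyp}) holds near $p$. Hence
\emph{every stationary space-time is locally realized by a steady continuous
flow}.

\subsection{The Kerr black hole}

In Kerr--Schild coordinates \cite{kerr} the metric of mass $m>0$ and spin
parameter $a$ is
\begin{gather}
g=-\dd t^2+|\dd\bm x|^2+2H(\dd t+\ell)^2,\qquad \ell=\bm l\cdot\dd\bm x,\\
H=\frac{mr^3}{r^4+a^2z^2},\qquad
\bm l=\Bigl(\frac{rx+ay}{r^2+a^2},\frac{ry-ax}{r^2+a^2},\frac zr\Bigr),
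\end{gather}
where $r$ is the spheroidal radius. One has $|\bm l|=1$ and
$\bm l\cdot\nabla r=1$. For $r>m$ we have $0<H<1$, so that $f=1-2H$ obeys
$|f|<1$.

In the ergoregion $\partial_t$ is spacelike, and the symmetric profile (\ref{W})
could drive the lapse (\ref{N}) through zero. We use an asymmetric profile
instead, adapted to the family of metrics
\be
G[P,Q]=(\dd t+P\ell)(-f\,\dd t+Q\ell)+|\dd\bm x|^2-\ell^2 .
\ee
The Kerr metric is $G[1,1+2H]$. When $PQ=1$ the slices are flat, with
\be
N=\tfrac12(Q+fP),\qquad \bm u=-\tfrac12(Q-fP)\,\bm l . \label{kerrflow}
\ee
We must therefore lower $PQ$ to one while keeping $Q>|f|P$.

For $W=\tau\,\partial_t+\xi\,\bm l$, the linear map $1+W\otimes\ell$ pulls
$G[P,Q]$ back to $G[P',Q']$, where
\be
P'=P+\tau+P\xi,\qquad Q'=Q-f\tau+Q\xi,\qquad
1+\xi=\frac{Q'+fP'}{Q+fP}. \label{PQ}
\ee
As long as $Q+fP>0$, we may prescribe any periodic $P',Q'$ with means $P,Q$ and
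solve (\ref{PQ}) for a vector $W$ of zero mean.

Take compact shells $S\subset S_1\subset S_2$ in $r>m$, each bounded by two level
sets of $r$ and each in the interior of the next. Choose $\eta>0$ with
$(1+\eta)^{-16}>\max_{S_2}|f|$. Choose a smooth periodic function $\zeta(s)$ with
\[
\av\zeta=0,\qquad \zeta\ge-\eta,\qquad \max\zeta=1 .
\]
For $0\le A<1$ put
\be
P'=P\,(1-A\zeta),\qquad Q'=\frac{Q\,e^{-\Lambda(A)}}{1-A\zeta},\qquad
e^{\Lambda(A)}=\Bigl\langle\frac1{1-A\zeta}\Bigr\rangle
=1+A^2\Bigl\langle\frac{\zeta^2}{1-A\zeta}\Bigr\rangle . \label{profile}
\ee
These have the required means, and they satisfy
\be
P'Q'=e^{-\Lambda}PQ,\qquad (1-A)P\le P'\le(1+\eta)P . \label{gain}
\ee
The function $e^\Lambda$ is strictly convex with a nondegenerate minimum at
$A=0$. It diverges as $A\to1$, because $1-\zeta$ vanishes at least quadratically
at the maximum of $\zeta$. So $\sqrt\Lambda$ is a smooth diffeomorphism from
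$[0,1)$ onto $[0,\infty)$.

The form $\ell$ is not a gradient, and we have to work in small patches. A cubic
lattice provides smooth functions $\chi_j\ge0$, supported in $S_2$, with
$\sum\chi_j^2\le1$ and equality on $S_1$. Their supports have diameter at most
$d$, and no point lies in more than eight of them. For each $j$ in turn we apply
(\ref{Phi}), with $W$ determined by (\ref{PQ}), (\ref{profile}) and
\[
\sqrt{\Lambda(A)}=\chi_j\sqrt{\log(1+2H)} .
\]
The phase is $\bm k_j\cdot\bm x$, where $\bm k_j$ is the value of $\bm l$ at one
point of the patch. The functions $P',Q'$, evaluated at $s=\lambda\varphi$, serve
as $P,Q$ in the next step.

All amplitudes are at most $A_*<1$, where $\Lambda(A_*)=\log3$. Each point is
affected at most eight times. By (\ref{gain}), at every step
\be
(1-A_*)^8\le P\le(1+\eta)^8,\qquad 1\le PQ\le3,\qquad
Q/P\ge(1+\eta)^{-16}.
\ee
Hence $Q\pm fP$ lie between positive constants, and $W$ is bounded, independently
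of $d$ and of the frequencies. On each patch $\dd\varphi=\ell+O(d)$, so
$\det L=1+\xi+O(d)>0$ for small $d$.

Now compare the actual pulled-back metric with $G[P,Q]$. On its own patch, a step
multiplies their difference by a bounded factor and adds $O(d)+O(1/\lambda)$.
Elsewhere it changes nothing. With large frequencies the final difference is
therefore $O(d)$.

At the end $PQ=1$ on $S_1$. There $h=\delta+O(d)$, and (\ref{kerrflow}) holds up
to $O(d)$. In particular $(N,\bm u)$ lies in a fixed compact set with $N>0$, and
$\bm u\cdot\nabla r$ is bounded above by a negative constant. Every streamline
thus crosses $S_1$ from the outer to the inner boundary. Integrating
$\nabla\cdot(\rho\bm u)=0$ inwards from $\rho=1$ gives a smooth positive density,
and $\bm j=\rho\bm u$ gives $\bm q=0$. Since $d$ is arbitrary, the steady
correction principle applies on $\R\times S$. The shell $S$ was also arbitrary,
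and we arrive at:

\medskip\noindent\textbf{Result 2.}
\emph{For every spin and all $m<r_1<r_2<\infty$, a neighbourhood of the region
$r_1\le r\le r_2$ of the ingoing Kerr space-time is realized, for all time, by a
steady continuous flow.}
\medskip

For $|a|<m$ the event horizon lies at $m+\sqrt{m^2-a^2}>m$. The region can then
be chosen to contain the horizon, the entire ergoregion outside it, and all
spherical photon orbits of the exterior. Since $c^2-\bm v^2=f\circ F$, the flow
is supersonic exactly where the Killing field is spacelike. We do not claim that
this steady flow is irrotational. The proof used only stationarity, $0<H<1$ and
$\bm l\cdot\nabla r>0$, so it also covers Kerr--Newman black holes.

\section{Flows with an equation of state}

So far the density has been free to oscillate independently of the sound speed.
To see that this freedom is needed, consider a steady continuous flow with
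\be
F^*g=\psi^2g_{\rm PG},\qquad \rho=\mathcal R(c,\psi),\qquad
\mathcal R>0,\quad\partial_c\mathcal R\ge0 . \label{eos}
\ee
Here $g$ is smooth and independent of $t$, the function $\mathcal R$ is smooth,
$\psi>0$, and $F(t,\bm x)=(t,\bm 0)+y(\bm x)$ is a $C^1$ diffeomorphism. The
choice $\mathcal R=c\psi^2$ says that the full acoustic metric
$(\rho/c)\,g_{\rm PG}$ is isometric to $g$. A function $\mathcal R(c)$ covers
barotropic fluids with $\dd c/\dd\rho>0$, and a constant $\mathcal R$ gives
constant density.

Equation (\ref{eos}) expresses the flow through $y$ and its first derivatives:
\be
h_{ij}=g(\partial_iy,\partial_jy),\qquad \psi^2=\tfrac13{\rm Tr}\,h,\qquad
v_i=-\frac{g(\partial_t,\partial_iy)}{\psi^2},\qquad
c^2=\bm v^2-\frac{g_{tt}}{\psi^2}. \label{fields}
\ee
Regard $U=h-\psi^2\delta$ and $\bm B=\mathcal R\,\bm v$ as smooth functions of
$(y,\partial y)$. Then $y$ solves $U=0$ and $\nabla\cdot\bm B=0$.

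Fix a point. Let $\dot U$ and $\dot{\bm B}$ be the derivatives with respect to
$\partial y$ at that point, and let $\varpi=-g(\partial_t,\cdot\,)$ there.
Consider a variation $\partial_iy\to\partial_iy+k_iW$ with $|\bm k|=1$ and
$W\ne0$. To first order it changes $h$ by $\bm k\otimes\bm z+\bm z\otimes\bm k$,
where $z_j=g(W,\partial_jy)$. This tensor has rank at most two, so it is
proportional to $\delta$ only if $\bm z=0$.

Thus $\dot U(W\otimes\bm k)=0$ forces $W$ to be normal to the slice. In that case
$\varpi(W)\neq0$, because $\partial_t$ is transverse to the slice. By
(\ref{fields}) the first variations are $\dot\psi=0$,
$\dot{\bm v}=\varpi(W)\bm k/\psi^2$ and $c\,\dot c=\bm v\cdot\dot{\bm v}$.
Therefore
\be
\varpi(W)\;\bm k\cdot\dot{\bm B}(W\otimes\bm k)
=\frac{\varpi(W)^2}{\psi^2}
\Bigl[\mathcal R+\frac{(\bm k\cdot\bm v)^2}{c}\,\partial_c\mathcal R\Bigr]>0 .
\ee
By compactness of the unit spheres there is a constant $\Gamma$ for which
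\be
\Gamma\,|\dot U(W\otimes\bm k)|^2
+\varpi(W)\;\bm k\cdot\dot{\bm B}(W\otimes\bm k)>0 \label{LH}
\ee
for all nonzero $W$ and $\bm k$.

With $\dot U$ and $\varpi$ held constant, $y$ is a weak solution of the four
equations
\be
\partial_i\bigl[\Gamma\,(\dot U^{\sf T}U)^i_\mu+\varpi_\mu B^i\bigr]=0 .
\ee
Inequality (\ref{LH}) is the strict Legendre--Hadamard condition for this system
at the chosen point, and by continuity it holds nearby. A $C^1$ weak solution of
a smooth divergence-form system that satisfies this condition is smooth
\cite{morrey}. So $y$ is smooth, and by (\ref{fields}) so is the flow.

Smooth solutions are exceptional. The 12-jet of $g$ at a point is a smooth
function of the 12-jets of the five functions $\psi,c,\bm v$ and the 13-jets of
the four functions that define $F^{-1}$. In three variables these make up
$5\cdot455+4\cdot560=4515$ numbers. The 12-jets of stationary metrics form a
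space of dimension $10\cdot455=4550$, so those that occur have measure zero.

\medskip\noindent\textbf{Result 3.}
\emph{A steady continuous flow that obeys (\ref{eos}) is smooth, and so is $F$.
For almost every 12-jet of a stationary metric at a point, no such flow exists
near that point.}
\medskip

By Section \ref{stationary}, a steady flow always exists locally once the
relation $\rho=\mathcal R$ is dropped.

\section{Discussion}

We have solved the converse problem of \cite{FV} in the class of continuous
flows with variable sound speed. For $C^1$ foliations this also settles the
local form of Padmanabhan's question: flat foliations always exist. There is no
conflict with (\ref{gauss}) or with the theorems of \cite{GP,VK,DLMO}. Those
arguments differentiate the flow or the slices, whereas our construction
controls $\bm v$ and gives no bound on its gradient. The curvature seen by the
rays remains well defined, since their pattern of focussing is that of the
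smooth metric $g$.

Several limitations suggest further work. (1) We reproduce the metric
(\ref{PG}), and hence ray acoustics. The wave equation also involves the factor
$\rho/c$, and Result 3 shows that steady flows cannot in general match it. We
have not proved the time-dependent analogue of that statement. (2) We have
obtained continuity but no H\"older exponent, and the regularity at which the
curvature restrictions return is unknown to us. (3) In a real fluid only
finitely many corrugations can be imposed. The geometry is then reproduced
approximately, and only for wavelengths shorter than the finest corrugation. We
have not examined the stability of these flows.

To summarize, the flatness of laboratory space places no local restriction on
the geometry of sound rays in a continuous flow. If its sound speed and external
potential can be prescribed, a single isotropic fluid can carry the light cones
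of any space-time.

\end{document}
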